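\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Socles of clusters and derived Reid's recipe]{Socles of clusters and
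derived Reid's recipe for non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite subgroup $G$ of $\SL(3,\IC)$, the derived McKay correspondence
attaches a sheaf on the $G$-Hilbert scheme to each non-trivial irreducible
representation occurring in the socle of a cluster. Bocklandt, Craw and
Quintero V\'elez conjectured that this sheaf is a restriction of the inverse
determinant of the corresponding tautological bundle. This is known when the
sheaf is supported on a curve. We show that it is false in the remaining case,
where the support is a surface. We also give a necessary and sufficient
condition for the formula to hold, valid for every group, and we compute the
missing factor when the representation occurs at most once in each socle.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\SL(3,\IC)$ be a finite group. The Hilbert scheme $Y$ of
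$G$-clusters is a crepant resolution of $\IC^3/G$, and by Bridgeland-King-Reid
(\cite{BKR}) its universal family induces an equivalence of derived categories
$\Psi:D^G(\IC^3)\rightarrow D(Y)$. A non-trivial irreducible representation
$\rho$ of $G$ then gives two objects on $Y$. One is the tautological bundle
$\cR_\rho$ of rank $\dim\rho$, with determinant $\cL_\rho$. The other is the
image $\Psi(\cO_0\otimes\rho)$ of the corresponding skyscraper sheaf at the
origin. When $\rho$ occurs in the socle of some cluster, this image is a sheaf
supported on a curve or on a surface (\cite{CLY}). A conjecture of
Bocklandt-Craw-Quintero V\'elez (\cite[Conjecture 5]{BCQ2}, which we take in the
form recorded in \cite[\S1]{CLY}) predicts in this situation that
\begin{equation}\label{eq:conj}\tag{$*$}
\Psi(\cO_0\otimes\rho)\cong\cL_\rho^{-1}|_Z,
\end{equation}
where $Z$ is the locus of the clusters having $\rho$ in their socle.
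Craw-Lin-Yamagishi \cite{CLY} proved the formula when $Z$ is a curve and left
the case of a surface open. In this note we settle that case in the negative.
So that nothing depends on a choice of scheme structure, we say that
\eqref{eq:conj} \emph{holds for} $\rho$ if it holds for some closed subscheme
$Z\subset Y$.

\begin{theorem}\label{th:main}
The conjecture of Bocklandt-Craw-Quintero V\'elez is false. Let
$G_m\subset\SL(3,\IC)$ be the group of order $2m^2$ generated by the diagonal
matrices of determinant one and order dividing $m$, together with the involution
$(x,y,z)\mapsto(y,x,-z)$.
\begin{enumerate}
\item The formula \eqref{eq:conj} fails for a two-dimensional representation of
the group $G_3$ of order $18$.
\item For $m\geq7$ and $k=\lfloor(m-1)/2\rfloor$, it fails for at least
$\binom{k-1}{2}$ of the $m(m+3)/2$ irreducible representations of $G_m$, hence
asymptotically for at least a quarter of them.
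\end{enumerate}
For each of these representations, $\Psi(\cO_0\otimes\rho)$ is a sheaf supported
on a surface.
\end{theorem}

The theorem follows from an exact criterion. Put $S=\IC[x,y,z]$ and
$\fm=\langle x,y,z\rangle$. We prove for every $G$ that \eqref{eq:conj} holds if
and only if the subspace
$$
\Hom_G(\rho,(I:\fm))\subset\Hom_G(\rho,S)
$$
has codimension $\dim\rho-1$ and is the same for all clusters $I$ having $\rho$
in their socle. The geometric reason is the following. If $\rho$ occurs at most
once in each socle, dividing a cluster by this copy of $\rho$ defines a morphism
to a second equivariant Hilbert scheme $Y'$:
$$
\xymatrix{Y&Z\ar@{_(->}[l]\ar[r]^\varphi&Y'}
$$
The scheme $Y'$ has its own tautological determinant $\cL'_\rho$, and the correct
formula is
$$
\Psi(\cO_0\otimes\rho)\cong\cL_\rho^{-1}|_Z\otimes\varphi^*\cL'_\rho.
$$
The last factor is trivial exactly when the other copies of $\rho$ in the cluster
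do not move along $Z$.

In dimension two, the images of the skyscraper sheaves were computed by
Kapranov-Vasserot \cite{KV}. In dimension three, the subject began with the
marking of the exceptional curves and surfaces by the characters of an abelian
group, due to Reid \cite{Reid} and Craw \cite{Craw}. Cautis-Logvinenko \cite{CL}
proposed to read this recipe from the objects $\Psi(\cO_0\otimes\rho)$. These
were then determined for abelian groups by Cautis-Craw-Logvinenko \cite{CCL} and
studied for dimer models in \cite{BCQ1}. In both settings the tautological
bundles have rank one, so the factor $\varphi^*\cL'_\rho$ cannot be seen. For
non-abelian groups we rely on the purity theorem of \cite{CLY}.

In Section \ref{s:clusters} we fix the notation for clusters and their socles,
and in Section \ref{s:derived} we recall what is needed on the derived
correspondence. Section \ref{s:construction} contains the construction of
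$\varphi$ and the corrected formula (proposition \ref{prop:formula}), and Section
\ref{s:criterion} the criterion (theorem \ref{th:criterion}). The two parts of
theorem \ref{th:main} are proved in Sections \ref{s:eighteen} and
\ref{s:wreath}. Section \ref{s:heisenberg} is an application to the Heisenberg
group. There \eqref{eq:conj} does hold for a three-dimensional representation,
but the description of $\Psi(\cO_0)$ known for abelian groups fails.

\section{Clusters and socles}\label{s:clusters}

\subsection{Notation}

The group $G$ acts on $S=\IC[x,y,z]$ and preserves the space $S_n$ of forms of
degree $n$. For a $G$-module $M$ and a finite-dimensional representation $\rho$
we write $M(\rho):=\Hom_G(\rho,M)$.

A \emph{cluster} is a $G$-stable ideal $I\subset S$ such that $S/I$ is isomorphic
to the regular representation $\IC[G]$. Since $(S/I)^G=\IC$, its support is a
single orbit. If this orbit is the origin, then $I$ contains every invariant
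polynomial without constant term. The \emph{socle} of the cluster is
$$
\soc(S/I):=(I:\fm)/I.
$$
It is non-zero exactly when the cluster is supported at the origin.

For an irreducible representation $\rho$ we set
$$
e_\rho(I):=\dim\,\soc(S/I)(\rho),\qquad K_\rho(I):=(I:\fm)(\rho)\subset S(\rho).
$$
As $(S/I)(\rho)$ has dimension $\dim\rho$, we have
\begin{equation}\label{eq:codim}
\dim S(\rho)/K_\rho(I)=\dim\rho-e_\rho(I).
\end{equation}

\subsection{Limits of orbits}

Our clusters will be produced by the following standard remark.

\begin{lemma}\label{lem:limit}
Let $R$ be $\IC[t]$ or $\IC[[t]]$, and let $B$ be the quotient of $S\otimes R$ by
a $G$-stable ideal. Assume that $B$ is free of finite rank over $R$, and that
$B\otimes_RF$ is the regular representation for some homomorphism from $R$ to a
field $F$. Then $B/tB=S/I$ for a cluster $I$.
\end{lemma}

\begin{proof}
For $\rho$ irreducible, the $R$-module $B(\rho)$ is free. Its rank can be computed
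over $F$, so it equals $\dim\rho$. Hence $B/tB$, which is a quotient of $S$, is
the regular representation.
\end{proof}

\section{The derived correspondence}\label{s:derived}

\subsection{Tautological bundles}

We identify the closed points of $Y$ with the clusters. The universal family is a
locally free quotient algebra $\cR$ of $S\otimes\cO_Y$, whose fibre at $I$ is
$S/I$. For any finite-dimensional representation $\rho$ put $\cR_\rho:=\cR(\rho)$
and $\cL_\rho:=\det\cR_\rho$. The bundle $\cR_\rho$ is a quotient of
$S(\rho)\otimes\cO_Y$.

By \cite{BKR}, the scheme $Y$ is a projective crepant resolution of $\IC^3/G$ and
the functor
$$
\Phi:D(Y)\longrightarrow D^G(\IC^3),\qquad
\Phi(E)=\mathbf{R}\Gamma(Y,\cR\otimes E),
$$
is an equivalence between the bounded derived categories of coherent sheaves. We
denote by $\Psi$ its quasi-inverse. These are the conventions of \cite{CLY}, and
$\cO_0\otimes\rho$ is the module $(S/\fm)\otimes\rho$.

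\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{CLY}}]\label{th:CLY}
For a non-trivial irreducible representation $\rho$, exactly one of the following
occurs:
\begin{itemize}
\item[$(+)$] $\Psi(\cO_0\otimes\rho)$ is a sheaf whose support is a connected
proper surface;
\item[$(0)$] $\Psi(\cO_0\otimes\rho)$ is the restriction of $\cL_\rho^{-1}$ to a
smooth rational curve;
\item[$(-)$] $\Psi(\cO_0\otimes\rho)$ is a sheaf placed in cohomological
degree $-1$.
\end{itemize}
\end{theorem}

\subsection{The socle sheaf}

Multiplication by linear forms defines a morphism of vector bundles
$\mu_\rho:\cR_\rho\rightarrow\cR_{S_1\otimes\rho}$. On the fibre at $I$, its kernel
is $\soc(S/I)(\rho)$. We set
$$
\cF_\rho:=\coker\left(\mu_\rho^\vee:\cR_{S_1\otimes\rho}^\vee\longrightarrow
\cR_\rho^\vee\right)
$$
and let $Z_\rho\subset Y$ be the subscheme defined by the annihilator of
$\cF_\rho$. The fibre of $\cF_\rho$ at $I$ has dimension $e_\rho(I)$, so the points
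of $Z_\rho$ are the clusters having $\rho$ in their socle. They all lie over the
origin, so $Z_\rho$ is projective.

The next lemma is the usual Koszul computation (see \cite{CL,KV}).

\begin{lemma}\label{lem:koszul}
Let $\rho$ be irreducible. Then $\Psi(\cO_0\otimes\rho)$ is represented by a
complex of vector bundles in degrees $-3,\ldots,0$, and its cohomology in degree
$0$ is $\cF_\rho$. If $\rho$ is non-trivial and $Z_\rho\neq\emptyset$, then
$\Psi(\cO_0\otimes\rho)\cong\cF_\rho$.
\end{lemma}

\begin{proof}
For a finite-dimensional representation $W$ and $E\in D(Y)$ one has
$$
\Hom(\Psi(S\otimes W),E)=\Hom_G(W,H^0(Y,\cR\otimes E))=\Hom(\cR_W^\vee,E),
$$
functorially in $E$ and in the equivariant module $S\otimes W$. Hence
$\Psi(S\otimes W)=\cR_W^\vee$. Apply $\Psi$ to the Koszul resolution
$S\otimes\Lambda^\bullet S_1\otimes\rho$ of $\cO_0\otimes\rho$. The result is a
complex of vector bundles whose last differential is $\mu_\rho^\vee$. Finally, if
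$\cF_\rho\neq0$, the case $(-)$ of theorem \ref{th:CLY} is excluded.
\end{proof}

\section{Geometric construction}\label{s:construction}

In this section and the next one, $\rho$ is a non-trivial irreducible
representation of dimension $d$ such that $Z_\rho\neq\emptyset$. Let $Y'$ be the
Hilbert scheme of the $G$-stable ideals $I'\subset S$ with
$(S/I')\oplus\rho\cong\IC[G]$. It is an open and closed subscheme of the fixed
scheme of $G$ in the Hilbert scheme of $|G|-d$ points of $\IC^3$. As before it
carries a tautological bundle $\cR'_\rho$, now of rank $d-1$, and we put
$\cL'_\rho:=\det\cR'_\rho$.

\begin{proposition}\label{prop:formula}
Assume that $e_\rho(I)\leq1$ for every cluster $I$. Then removing the copy of
$\rho$ from the socle defines a morphism $\varphi:Z_\rho\rightarrow Y'$, and
$$
\Psi(\cO_0\otimes\rho)\cong\cL_\rho^{-1}|_{Z_\rho}\otimes\varphi^*\cL'_\rho.
$$
The bundle $\cQ:=\varphi^*\cR'_\rho$ is a quotient of $S(\rho)\otimes\cO_{Z_\rho}$,
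with fibre $S(\rho)/K_\rho(I)$ at $I$.
\end{proposition}

\begin{proof}
Write $Z=Z_\rho$. By Nakayama's lemma $\cF_\rho$ is locally generated by one
element, so it is an invertible $\cO_Z$-module. Dualizing the surjection
$\cR_\rho^\vee|_Z\rightarrow\cF_\rho$ over $\cO_Z$ gives an exact sequence of vector
bundles on $Z$:
\begin{equation}\label{eq:seq}
0\longrightarrow\cM\longrightarrow\cR_\rho|_Z\longrightarrow\cR_\rho|_Z/\cM
\longrightarrow0,\qquad\cM:=\cF_\rho^{-1}.
\end{equation}
The surjection vanishes on the image of $\mu_\rho^\vee$, so $\mu_\rho(\cM)=0$. In
particular the fibre of $\cM$ at $I$ is $\soc(S/I)(\rho)$.

The subbundle $\cM\otimes\rho\subset\cR|_Z$ is $G$-stable and killed by $\fm$. Since
$\cR|_Z$ is a quotient of $S\otimes\cO_Z$, this subbundle is an ideal. The algebra
$\cR|_Z/(\cM\otimes\rho)$ is locally free, so it defines a morphism
$\varphi:Z\rightarrow Y'$, with $\varphi^*\cR'_\rho=\cR_\rho|_Z/\cM$. This gives the
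description of $\cQ$. Taking determinants in \eqref{eq:seq}, we get
$\cL_\rho|_Z\cong\cF_\rho^{-1}\otimes\varphi^*\cL'_\rho$, and lemma \ref{lem:koszul}
concludes the proof.
\end{proof}

\begin{remark}
The pair of maps $Y\leftarrow Z_\rho\rightarrow Y'$ is a three-dimensional analogue
of the Hecke correspondences of Nakajima \cite{Nak}. We do not know whether the
assumption $e_\rho\leq1$ is satisfied for every $G$ and $\rho$. The criterion below
does not assume it.
\end{remark}

\section{Constant versus moving quotients}\label{s:criterion}

It remains to decide when $\varphi^*\cL'_\rho$ is trivial. Boissi\`ere-Sarti
\cite[\S8]{BS} use the pull-back of a tautological determinant to detect the curves
contracted by a morphism between equivariant Hilbert schemes. Here the same test
is applied to a single isotypical component.

\begin{theorem}\label{th:criterion}
The following conditions are equivalent:
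\begin{enumerate}
\item The formula \eqref{eq:conj} holds for $\rho$.
\item The subspace $K_\rho(I)\subset S(\rho)$ does not depend on $I\in Z_\rho$ and
has codimension $d-1$.
\item There is a subspace $W\subset S(\rho)$ of dimension $d-1$ such that
$W\cap K_\rho(I)=0$ for all $I\in Z_\rho$.
\end{enumerate}
If they are not satisfied, then $\rho$ is of type $(+)$.
\end{theorem}

\begin{proof}
Assume (1), so that $\cF_\rho\cong\cL_\rho^{-1}|_Z$ for a closed subscheme $Z$.
Comparing annihilators gives $Z=Z_\rho$, and comparing fibres gives $e_\rho=1$ on
$Z$. By \eqref{eq:codim}, the codimension of $K_\rho(I)$ is $d-1$. Proposition
\ref{prop:formula} applies and shows that $\det\cQ\cong\cO_Z$. Moreover, $\Psi$
being an equivalence,
$$
H^0(Z,\cO_Z)=\End(\cL_\rho^{-1}|_Z)=\End(\cO_0\otimes\rho)=\IC.
$$
Choose $w_1,\ldots,w_{d-1}\in S(\rho)$ giving a basis of one fibre of $\cQ$. Their
exterior product is a section of $\det\cQ\cong\cO_Z$, hence a constant, and this
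constant is not zero. So the $w_i$ trivialize $\cQ$. Every $f\in S(\rho)$ then
defines a section $\sum c_iw_i$ of $\cQ$ with $c_i\in H^0(Z,\cO_Z)=\IC$. It belongs
to $K_\rho(I)$ if and only if all the $c_i$ vanish, and this condition does not
involve $I$. This proves (2).

To pass from (2) to (3), take for $W$ a complement of the common subspace.

Assume (3). For $I\in Z_\rho$, the equality \eqref{eq:codim} gives
$d-e_\rho(I)\geq d-1$, so $e_\rho(I)=1$ and proposition \ref{prop:formula} applies.
The morphism $W\otimes\cO_{Z_\rho}\rightarrow\cQ$ between bundles of rank $d-1$ is
injective on every fibre, so it is an isomorphism. Hence $\varphi^*\cL'_\rho$ is
trivial and (1) follows.

For the last assertion, lemma \ref{lem:koszul} excludes the type $(-)$, and in type
$(0)$ the condition (1) holds by theorem \ref{th:CLY}.
\end{proof}

For $d=1$ one may take $W=0$, which recovers the formula in rank one. For the
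counterexamples we shall use the following consequence.

\begin{corollary}\label{cor:two}
Suppose that two clusters $I_1,I_2$ have $\rho$ in their socles and that
$K_\rho(I_1)\neq K_\rho(I_2)$. Then $\Psi(\cO_0\otimes\rho)$ is a sheaf supported on
a surface, and \eqref{eq:conj} fails for $\rho$.\qed
\end{corollary}

\section{Example: a group of order eighteen}\label{s:eighteen}

\subsection{The groups $G_m$}\label{ss:groups}

We have $G_m=A\sqcup A\sigma$, where
$$
A=\{\diag(\alpha,\beta,\alpha^{-1}\beta^{-1})\,|\,\alpha^m=\beta^m=1\},\qquad
\sigma(x,y,z)=(y,x,-z).
$$
It is the wreath product $(\IZ/m\IZ)\wr\mathfrak{S}_2$. The \emph{weight} of a
monomial $x^iy^jz^k$ is $(i-k,j-k)\in(\IZ/m\IZ)^2$. The weights label the characters
of $A$, and $\sigma$ exchanges their two coordinates. We write $M_\chi$ for the
subspace of weight $\chi$ of a $G_m$-module $M$. The monomials of weight zero are
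the products of $x^m,y^m,z^m$ and $s:=xyz$. For a cluster $I$, every weight space of
$S/I$ has dimension two.

The group $G_m$ has $2m$ representations of dimension one. Its other irreducible
representations are the $\binom m2$ induced representations $\rho_\chi$, where
$\chi=(i,j)$ and $0\leq i<j<m$. They have dimension two, and we also write
$\rho_{(j,i)}=\rho_{(i,j)}$. By Frobenius reciprocity $M(\rho_\chi)=M_\chi$, so that
$$
K_{\rho_\chi}(I)=\{f\in S_\chi\,|\,\fm f\subset I\}.
$$

\subsection{Three moving lines}

Take $m=3$, $\chi=(2,1)$ and $\rho=\rho_\chi$. The monomials of weight $\chi$ have
degree divisible by $3$, and those of degree $3$ are $x^2y$, $y^2z$ and $xz^2$.

Let $\omega$ be a primitive cube root of unity. For $\lambda\in\IC^*$, let
$J_\lambda$ be the ideal of the three lines spanned by the vectors
$$
p_k=(\omega^k,-\omega^{-k},\lambda),\qquad k=0,1,2.
$$
The group $G_3$ is generated by the scalar $\omega$, by $\diag(\omega,\omega^{-1},1)$
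and by $\sigma$. Since $\sigma p_k=-p_{-k}$, it permutes these lines. The polynomial
$z^6$ is invariant, and we set
$$
I_\lambda:=J_\lambda+\langle z^6\rangle.
$$

\begin{lemma}\label{lem:lines}
The ideal $I_\lambda$ is a cluster, and its socle is isomorphic to $\rho$. A cubic
$\alpha x^2y+\beta y^2z+\gamma xz^2$ belongs to $K_\rho(I_\lambda)$ if and only if
$$
-\alpha+\beta\lambda+\gamma\lambda^2=0.
$$
\end{lemma}

\begin{proof}
Put $B=S/J_\lambda$. The vectors $p_k$ are linearly independent and $z$ vanishes at
none of them. So evaluation at the $p_k$ identifies $B_n$ with $\IC^3$ for all
$n\geq1$, and $z:B_n\rightarrow B_{n+1}$ is bijective for $n\geq1$. Therefore $B$ is
free over $\IC[z^6]$, and $S/I_\lambda$ has Hilbert function
$$
(1,3,3,3,3,3,2),
$$
of sum $18$. The orbit of $p_0$ is free: its coordinates are non-zero, and an element
of $A\sigma$ multiplies $z$ by the opposite of a cube root of unity. The fibre
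$z^6=\lambda^6$ of $B$ has length $18$ and contains this orbit, so it is equal to it.
By lemma \ref{lem:limit}, $I_\lambda$ is a cluster.

Multiplication by $z$ is injective on $S/I_\lambda$ in degrees at most $4$. If
$f\in B_5$ satisfies $fB_1\subset\IC z^6$, then $f=0$: a linear form vanishing at two
of the $p_k$, but not at the third, shows that $f$ vanishes at the third. So the
socle is the part of degree $6$. It has basis $xz^5,yz^5$, of weights $(2,1)$ and
$(1,2)$, and is isomorphic to $\rho$.

It follows that a cubic belongs to $(I_\lambda:\fm)$ if and only if it belongs to
$J_\lambda$. For a cubic of weight $\chi$, this means that it vanishes at
$p_0=(1,-1,\lambda)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}(1)]
By lemma \ref{lem:lines}, the cubic $x^2y+y^2z$ belongs to $K_\rho(I_\lambda)$ for
$\lambda=1$ and for no other $\lambda$. Apply corollary \ref{cor:two}.
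\end{proof}

\subsection{The missing factor}

In this example the corrected formula applies, and the error in \eqref{eq:conj} can
be measured.

\begin{proposition}
For this representation of $G_3$ one has $e_\rho\leq1$ on $Y$, hence
$$
\Psi(\cO_0\otimes\rho)\cong\cL_\rho^{-1}|_{Z_\rho}\otimes\varphi^*\cL'_\rho.
$$
The family $I_\lambda$ extends to a morphism $\nu:\IP^1\rightarrow Z_\rho$, and
$\nu^*\varphi^*\cL'_\rho\cong\cO_{\IP^1}(2)$.
\end{proposition}

\begin{proof}
Suppose that $e_\rho(I)=2$. Then $\fm$ kills the parts of weights $(2,1)$ and $(1,2)$
of $S/I$. These contain the classes of the six monomials $u^2v$, where $u,v$ are
distinct variables. So $I$ contains every monomial of degree at least $4$ which is
not a power of a variable. It also contains the invariant $x^3+y^3$, hence $x^4$. A
monomial of weight $(1,0)$ other than $x$ has degree at least $4$ and is not a power
of $y$ or of $z$. So $(S/I)_{(1,0)}$ is spanned by $x$, whereas it has dimension two.
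This contradiction proves that $e_\rho\leq1$.

The clusters $I_\lambda$ form an orbit of the torus which rescales $z$, so they define
a morphism $\IC^*\rightarrow Z_\rho$. It extends to $\IP^1$ because $Z_\rho$ is
projective. The line bundle $\nu^*\cQ$ is generated by the monomials of weight $\chi$.
Those of degree at least $6$ give the zero section. The three cubics give sections
with ratios $(-1:\lambda:\lambda^2)$, so $\nu^*\cQ$ has degree two.
\end{proof}

\section{Large wreath products}\label{s:wreath}

We keep the notation of \S\ref{ss:groups}. Fix integers $a,b,c$ such that
\begin{equation}\label{eq:abc}
a+b+c=m,\qquad2\leq a<b,\qquad c\geq1,\qquad a+b\text{ is even},
\end{equation}
and put $\chi=(c,a+c-1)$. As $0<c<a+c-1<m$, this weight defines a two-dimensional
representation $\rho_\chi$, and distinct triples give non-isomorphic
representations.

\subsection{A family of clusters}

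Let $R=\IC[[t]]\subset\IC[[\tau]]$, where $t=\tau^m$. For $\lambda\in\IC^*$ consider
the points
$$
p=(\tau^a,\tau^b,\lambda\tau^c),\qquad\sigma p=(\tau^b,\tau^a,-\lambda\tau^c).
$$
The orbit $G_mp$ is free, because the coordinates of $p$ are non-zero and $a\neq b$.
Let $B$ be the image of $S\otimes R$ in the algebra of functions
$G_mp\rightarrow\IC[[\tau]]$. It is a free $R$-module of finite rank.

A function of given weight is determined by its values at $p$ and $\sigma p$, and we
write it as the pair of these values. We do the same for Laurent monomials. For
instance:
\begin{equation}\label{eq:values}
s=\lambda\,(t,-t),\qquad x^m=(t^a,t^b),\qquad y^m=(t^b,t^a),\qquad
z^m=\lambda^m(t^c,(-1)^mt^c).
\end{equation}
In particular $s^2=\lambda^2t^2$ in $B$.

By \eqref{eq:values}, the quotient of two monomials of the same weight lies in
$\IC((t))^2$. Every weight space of $B$ thus has rank at most two, and $B$ has rank at
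most $2m^2$. On the other hand, by interpolation, $B\otimes_R\IC((\tau))$ maps onto the
space of all functions $G_mp\rightarrow\IC((\tau))$, which has dimension $2m^2$. This
map is therefore an isomorphism. By lemma \ref{lem:limit} we get a cluster
$I_\lambda$ with
$$
S/I_\lambda=B/tB.
$$

\subsection{The part of weight $\chi$}

Dividing a monomial of weight $\chi$ by $x^m,y^m,z^m$ and $s$ as long as possible, one
reaches one of the three monomials
$$
n_1=x^cy^{a+c-1},\qquad n_2=y^{a-1}z^{a+b},\qquad n_3=x^{m-a+1}z^{b+1}.
$$

\begin{lemma}\label{lem:basis}
The classes of $n_1$ and $sn_1$ form a basis of $(S/I_\lambda)_\chi$, and
$n_2=\lambda^{a+b}n_1$ in $B$.
\end{lemma}

\begin{proof}
Since $a+b$ is even, we find
$$
\frac{n_2}{n_1}=\frac{z^{a+b}}{(xy)^c}=\lambda^{a+b}\,(1,1),\qquad
\frac{n_3}{n_1}=\frac{s^{b+1}}{y^m}=\lambda^{b+1}\left(t,(-1)^{b+1}t^{b+1-a}\right).
$$
These two pairs, and the four pairs in \eqref{eq:values}, belong to the ring
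$$
\Lambda=\{(u,v)\in R^2\,|\,u(0)=v(0)\}.
$$
Hence $B_\chi\subset\Lambda n_1$. The pairs $(1,1)$ and $s=\lambda(t,-t)$ form an
$R$-basis of $\Lambda$. So $B_\chi=\Lambda n_1$, with basis $n_1,sn_1$.
\end{proof}

\begin{lemma}\label{lem:socle}
The class of $sn_1$ belongs to the socle of $S/I_\lambda$.
\end{lemma}

\begin{proof}
We show that its product with each variable lies in $tB$.
\begin{itemize}
\item The monomial $zn_1$ is divisible by $s$, because $c\geq1$. So
$zsn_1\in s^2B\subset tB$.

\item The monomial $xn_2$ is divisible by $s$, because $a\geq2$. So
$xsn_1=\lambda^{-a-b}xsn_2\in s^2B\subset tB$.

\item The monomial $n_4=x^{m-a}z^b$ has the same weight as $yn_1=x^cy^{m-b}$, and
$$
\frac{n_4}{yn_1}=\frac{s^b}{y^m}=\lambda^b\left(1,(-1)^bt^{b-a}\right).
$$
As $b>a$, this pair and $(1,1)$ form a basis of $R^2$. Hence $(1,-1)\cdot yn_1$ belongs
to $B$, and $ysn_1=\lambda t\,(1,-1)\cdot yn_1\in tB$.\qedhere
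\end{itemize}
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}(2)]
By lemmas \ref{lem:basis} and \ref{lem:socle}, the representation $\rho_\chi$ occurs in
the socle of every $I_\lambda$. The space $K_{\rho_\chi}(I_\lambda)$ contains
$n_2-\lambda^{a+b}n_1$. It does not contain $n_1$, since $sn_1\notin I_\lambda$. So this
space determines $\lambda^{a+b}$, and corollary \ref{cor:two} applies.

It remains to count the triples \eqref{eq:abc}. Write $a+b=2j$. Then
$3\leq j\leq k=\lfloor(m-1)/2\rfloor$ and $2\leq a\leq j-1$, which gives
$\sum_{j=3}^k(j-2)=\binom{k-1}{2}$ triples.
\end{proof}

\section{Application: the Heisenberg group}\label{s:heisenberg}

Let $G$ be the group of order $27$ generated by $\diag(1,\omega,\omega^2)$ and the cyclic
permutation of the coordinates. Its centre is generated by the scalar $\omega$. It has
nine representations of dimension one, and two irreducible representations of dimension
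three which are distinguished by their central characters. One of them is $S_1$. We
denote the other one by $\rho$, so that $S_2\cong\rho\oplus\rho$. The space $S_3$ contains
each non-trivial character once, together with the two invariants
$$
f_1=x^3+y^3+z^3,\qquad f_2=xyz.
$$

\begin{lemma}\label{lem:heis}
Let $I$ be a cluster supported at the origin. Then $(I:\fm)\cap S_2=0$ and
$I\subset\fm^3$.
\end{lemma}

\begin{proof}
Suppose that $\fm U\subset I$ for an irreducible subrepresentation $U\subset S_2$. There
is no semi-invariant of degree $1$ or $2$, so the conics of $U$ have no common component,
and they have at most four base points. The nine base points of the pencil
$\langle f_1,f_2\rangle$ form a single orbit, so none of them is a base point of $U$. A
general member $f$ of the pencil and two general elements of $U$ therefore form a regular
sequence. As $f\in I$, we get
$$
27=\dim S/I\leq\dim U+2\cdot2\cdot3=15,
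$$
which is absurd.

The ideal of the lowest-degree forms of the elements of $I$ is again a cluster supported
at the origin. By the first assertion it contains no non-zero quadric, hence no non-zero
linear form. This means that $I\subset\fm^3$.
\end{proof}

\begin{lemma}\label{lem:surface}
The scheme $Z_\rho$ contains an irreducible surface $D$.
\end{lemma}

\begin{proof}
Let $p\in\IC^3$ be general. When $\tau$ tends to $0$, the orbit of $\tau p$ tends to the
cluster $I_p$ generated by the highest-degree forms of the polynomials vanishing on $Gp$.
The functions on $Gp$ split under the centre into three spaces of dimension nine. The
cubics fill the first one, since $S_3$ contains all nine characters. Multiplying by a
linear form without zeros on $Gp$, we see that $S_4$ and $S_5$ fill the other two. So
$S/I_p$ vanishes in degrees greater than $5$, and its part of degree $5$ has dimension
$9-\dim S_2=3$. This part is a copy of $\rho$ in the socle.

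The quotient by $G$ of the blow-up of the origin is crepant over $\IC^3/G$: the quotient
by the centre is the total space of $\cO_{\IP^2}(-3)$, on which the remaining group acts
freely in codimension one. So its exceptional divisor is not contracted by the birational
map to the crepant resolution $Y$. At a general point $[p]$ of this divisor the map takes
the value $I_p$. The closure of the set of the $I_p$ is the required surface.
\end{proof}

For abelian groups, the image $\Psi(\cO_0)$ of the skyscraper sheaf with trivial action is
the dualizing complex of the fibre of $Y$ over the origin (see \cite{CCL,BCQ1}). The second
assertion below shows that this part of the recipe does not extend to all groups either.

\begin{proposition}
For the Heisenberg group:
\begin{enumerate}
\item The three-dimensional representation $\rho$ is of type $(+)$ and satisfies
\eqref{eq:conj}.
\item The cohomology sheaves of $\Psi(\cO_0)$ in degrees $-2$ and $-1$ are both non-zero at
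the generic point of $D$. In particular, $\Psi(\cO_0)$ is not a shift of the dualizing
complex of any closed subscheme of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By lemma \ref{lem:heis}, the two-dimensional space $W=S_2(\rho)$ satisfies the condition
(3) of theorem \ref{th:criterion}. Together with lemma \ref{lem:surface}, this proves (1).

Let $I\in D$, with skyscraper sheaf $\IC_I$. Since $\Lambda^3S_1$ is the trivial
representation, the Koszul complex gives
$$
\Hom(\Psi(\cO_0),\IC_I[i])=\Ext^i_S(\IC,S/I)^G\cong\Tor_{3-i}^S(\IC,S/I)^G.
$$
For $i=3$ this space has dimension one. For $i=2$ it is $(I/\fm I)^G$, which has dimension
at least two, because $f_1,f_2\in I$ and $\fm I\subset\fm^4$.

Localize $\Psi(\cO_0)$ at the generic point of $D$. We obtain a complex over a discrete
valuation ring, with torsion cohomology since $\Psi(\cO_0)$ is supported over the origin.
Let $r_i$ be the rank in degree $-i$ of its minimal free model. The computation above, at a
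general point of $D$, gives $r_3=1$ and $r_2\geq2$, and $r_4=0$ by lemma \ref{lem:koszul}.
The complex is the direct sum of its shifted cohomology modules. If the module in degree
$-i$ has $g_i$ minimal generators, we thus have $r_i=g_i+g_{i-1}$. Hence $g_3=0$, $g_2=1$
and $g_1\geq1$.

Finally, a subscheme having the same support as $\Psi(\cO_0)$ has $D$ as an irreducible
component. At the generic point of $D$, its dualizing complex has only one non-zero
cohomology module.
\end{proof}

\end{document}
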